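# Order, Chaos and Non-integrability of the Vortex Tripole in a Trapped Bose-Einstein Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the particle model of three non-co-rotating vortices in a trapped condensate. Its passage from order to chaos and back, as the angular momentum $L$ grows, has been observed numerically. We prove that for every interaction strength $c>0$ and every $0\le L<1/2$, all sufficiently low energy levels contain a Smale horseshoe. The estimates are explicit and cover the values $c=0.1$, $h=-0.7475$, $L=0$ of the published Poincaré sections. We deduce that the model has no third real-analytic integral, for any $c>0$. For $c<1$ and every energy, we also prove that the fraction of regular orbits tends to one at both ends of the range of $L$.

## I. Introduction

Three point vortices in an unbounded fluid form one of the classical integrable systems [1,2], and their geometry continues to attract attention [3,4]. With a fourth vortex, integrability is lost. Separatrix splitting was established for special circulations by Ziglin [5] and by Koiller and Carvalho [6], while Khanin [7] showed that quasi-periodic motion survives on a set of positive measure.

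In a trapped Bose-Einstein condensate (BEC), each vortex also precesses about the center, in a direction set by its charge. The resulting particle model describes experiments with few vortices [8,9], and it is integrable for two of them [10]. The tripole, which was observed in [11], was examined by Koukouloyannis, Voyatzis and Kevrekidis [12]. Their Poincaré sections show regular motion for low $L$, chaos for intermediate $L$, and regular motion again for high $L$. Kyriakopoulos et al. [13] then measured the chaotic fraction for $-1.1\le h\le-0.5$. Both studies are numerical. To our knowledge, neither chaos nor the absence of a third integral has been proved for this model.

Our aim is to prove these two properties, together with the return to order at both ends of the range of $L$. The chaotic orbits arise when the vortices form a compact cluster. Without the trap, such a cluster has two unstable equilateral states joined by separatrices [2,3]. The trap pushes opposite charges in opposite directions and splits these separatrices. The first-order calculation follows Melnikov [14], as in [5,6]. We add an explicit bound on the remainder, which allows us to treat given parameter values. For the regular regimes we use the fast spin of a tight pair as time, as Féjoz and Wang [15] did for two vortices in a bounded domain.

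Section II introduces the model, states the results and reduces the Hamiltonian. Section III treats the regular regions, the chaotic region and the dependence on the energy. Section IV concerns the third integral, and Section V gives our conclusions.

## II. The tripole model and its Hamiltonian reduction

### A. Equations of motion

The vortices have charges $S_1=S_3=1$, $S_2=-1$ and distinct positions $z_j$ in the unit disc. These configurations form a connected phase space $\mathcal M$. With $r_j=|z_j|$ and $r_{jl}=|z_j-z_l|$, the model of [12] is

$$\dot z_j=\frac{iS_jz_j}{1-r_j^2}+ic\sum_{l\ne j}\frac{S_l}{\bar z_j-\bar z_l},\qquad c>0. \tag{1}$$

A typical experimental value is $c\approx0.1$ [9,13]. The energy and the angular momentum are

$$H=\frac12\sum_j\ln(1-r_j^2)+c\ln\frac{r_{12}r_{23}}{r_{13}},\qquad L=\frac12\sum_jS_jr_j^2\in\left(-\tfrac12,1\right).$$

Let $\Lambda=\sum_jS_j\,\mathrm{Im}(\bar z_jdz_j)$. In any coordinates with $\Lambda=\sum\mathsf p\,d\mathsf q$, the equations read

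$$\dot{\mathsf q}=-2\,\partial H/\partial\mathsf p,\qquad \dot{\mathsf p}=2\,\partial H/\partial\mathsf q. \tag{2}$$

We denote by $\Sigma_{h,L}$ the set of configurations with energy $h$ and angular momentum $L$, modulo rotations. We call it *chaotic* if it contains a hyperbolic periodic orbit with a transverse homoclinic orbit. By the Smale-Birkhoff theorem [16], it then contains a horseshoe. This is a compact invariant set with positive topological entropy and infinitely many periodic orbits.

### B. The results

**Theorem 1 (order).** *Let $0<c<1$ and $h\in\mathbb R$. For $L$ near $-1/2$ or near $1$, the level $\Sigma_{h,L}$ is nonempty and has finite Liouville measure. The fraction of this measure occupied by quasi-periodic invariant tori tends to $1$ as $L\to-1/2$ and as $L\to1$.*

For $0\le L<1/2$ we parametrize the energy by a length $\epsilon>0$, which will be the size of the cluster. We set

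$$g=1-2L-2\epsilon^2>0,\qquad h=c\ln\epsilon+\tfrac32\ln g,\qquad \delta=\frac{4\epsilon\sqrt{2L+\epsilon^2}}{c\,g},\qquad m=\max(1,c). \tag{3}$$

**Theorem 2 (chaos).** *Let $c>0$ and $0\le L<1/2$.*

*(i) If $m^2\delta\le3\times10^{-5}$, then $\Sigma_{h,L}$ is chaotic.*

*(ii) The same holds for all but finitely many $\epsilon$ with $m\delta\le1/500$.*

**Corollary.** *The level $\Sigma_{h,L}$ is chaotic in each of the following cases:*

*(a) $c>0$ and $0\le L<1/2$ are arbitrary, and $h$ is sufficiently negative;*

*(b) $h<0$ and $0\le L<\frac12(1-e^{2h/3})$ are arbitrary, and $c$ is sufficiently small;*

*(c) $c=0.1$, $L=0$, and $h\le-0.71$;*

*(d) $c=0.1$, $L=0$, and $h\le-0.5$, with at most finitely many exceptional values of $h$.*

**Theorem 3 (non-integrability).** *For every $c>0$, every real-analytic first integral $f$ of (1) on $\mathcal M$ satisfies $df\wedge dH\wedge dL\equiv0$.*

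### C. The reduced Hamiltonian of a cluster

We write

$$z_1-z_2+z_3=Re^{i\chi},\qquad z_1-z_2=\epsilon ae^{i\chi},\qquad z_3-z_2=\epsilon be^{i\chi},$$

$$a=\sqrt A\,e^{i\theta},\qquad b=a(u+is),\qquad u=\frac{I}{2A}.$$

Then $z_1,z_2,z_3$ equal $e^{i\chi}$ times $R-\epsilon b$, $R-\epsilon(a+b)$, $R-\epsilon a$, respectively. Substitution gives

$$2L=R^2-\epsilon^2I,\qquad \Lambda=2L\,d\chi-\epsilon^2(I\,d\theta+A\,ds).$$

Thus $(A,s,I,\theta)$ are canonical variables for the reduced system. We abbreviate

$$x=A-1,\quad v=I-1,\quad B=|b|^2=A(u^2+s^2),$$

$$N=AB=\tfrac14I^2+A^2s^2,\quad D=|a-b|^2=A+B-I.$$

We also put $\kappa=\epsilon/\sqrt{2L+\epsilon^2}\in(0,1]$ and $\varrho=\sqrt{1+\kappa^2v}$, so that $R=\varrho\sqrt{2L+\epsilon^2}$. Then $1-r_j^2=g\,(1+c\delta T_j/4)$, where

$$\begin{aligned}
T_1&=2\varrho\sqrt A\,(u\cos\theta-s\sin\theta)+\kappa(1-v-B),\\
T_2&=2\varrho\sqrt A\,((1+u)\cos\theta-s\sin\theta)-\kappa(2v+A+B),\\
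T_3&=2\varrho\sqrt A\,\cos\theta-\kappa(v+x).
\end{aligned}$$

With $\Phi=\prod_j(1+c\delta T_j/4)^{1/c}$, we have exactly $H-h=\frac c2\ln(N\Phi/D)$. The energy level is therefore $K=0$, where

$$K=N\Phi-D=x(B-1)+v+p,\qquad p=N(\Phi-1). \tag{4}$$

On this level $dH=\frac{c}{2D}dK$, so (2) becomes

$$(\dot\theta,\dot I,\dot s,\dot A)=\frac{c}{\epsilon^2D}(K_I,-K_\theta,K_A,-K_s).$$

Where $K_I>0$, we take $\theta$ as time and obtain

$$x'=-K_s/K_I,\qquad s'=K_A/K_I,\qquad K=0, \tag{5}$$

with

$$K_s=2Asx+p_s,\qquad K_I=1+xu+p_I,\qquad K_A=u^2+(1+2x)s^2-1+p_A.$$

From now on we treat $\delta$ and $\kappa$ as independent parameters. For all their real values the system has two symmetries. The *reflection* $(s,\theta)\mapsto(-s,-\theta)$ reverses time. The *exchange* $a\leftrightarrow b$ of the two positive vortices preserves it.

For $\delta=0$, the surface $A=I=1$ is invariant, and on it $s'=s^2-k^2$ with $k=\sqrt3/2$. The solutions $s=\pm k$ are the two equilateral triangles. They are joined by the separatrix $s=-k\tanh k\tau$, $\theta=\alpha+\tau$, where the phase $\alpha$ is arbitrary.

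## III. Phase space structure through Poincaré sections

### A. The regular regions ($L\to-1/2$ and $L\to1$)

We first prove Theorem 1. Put $Y=(z_1+z_3)/\sqrt2$ and $U=(z_1-z_3)/\sqrt2$. We treat the two ends together, labeling them by $n=1,2$. In this subsection $\chi$ is redefined as follows, and $\nu>0$ is small.

- For $n=1$: $2L=-1+\nu$, $\ \chi=\arg z_2$, $\ Y=\sqrt\nu\,\zeta e^{i\chi}$.
- For $n=2$: $2L=2-\nu$, $\ \chi=\arg Y$, $\ z_2=\sqrt\nu\,\bar\zeta e^{i\chi}$.

In both cases we write $U=\sqrt Q\,e^{i(\chi+\phi)}$ and $\zeta=\sqrt P\,e^{i\beta}$, where $P<1$. Then

$$\Lambda=2L\,d\chi+\nu P\,d\beta+Q\,d\phi,\qquad 2H=\ln\Pi-c\ln(2Q)+W.$$

Here

$$\Pi=1-r_2^2=\nu(1-P)-Q\qquad(n=1),$$

$$\Pi=(1-r_1^2)(1-r_3^2)=\tfrac14\nu^2(1-P)^2-Q\,[2-\nu(1-P)-Q]\cos^2\phi\qquad(n=2).$$

The term $W$ collects the remaining logarithms. Their arguments are all $1+O(\sqrt\nu)$, so $W=O(\sqrt\nu)$. Since $\Pi\le\nu^n$, the condition $H=h$ forces $Q\le C\nu^{n/c}<\nu$, with $C$ independent of $\nu$. In particular $Y\ne0$ for $n=2$, so the coordinates cover the whole level.

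The function $W$ is analytic in $\nu$ and in the real and imaginary parts of $\sqrt\nu\,\zeta$ and $\sqrt Qe^{i\phi}$, near their origin. Hence $QW_Q=O(\sqrt Q)$. On the interval $\{0<Q<\nu,\ \Pi>0\}$ we also have $\Pi_Q\le0$, and therefore

$$QH_Q\le-c/4.$$

As $Q\to0$ we have $H\to+\infty$, while $H<h$ near the other end of the interval. Thus the level is a graph $Q=\nu^{n/c}q(\zeta,\phi)$ over the solid torus $|\zeta|<1$, $\phi\in\mathbb R/2\pi\mathbb Z$.

Fix an annulus $\eta\le P\le1-\eta$. Because $c<1$, we have $Q/\nu^n\to0$. The implicit function theorem then gives

$$q\to q_0(P)=\tfrac12e^{-2h/c}\left(\frac{1-P}{n}\right)^{n/c}\qquad(\nu\to0),$$

uniformly on a complex neighborhood of the annulus and in $\phi$.

The Liouville measure is proportional to $dP\,d\beta\,d\phi/|H_Q|$. Its density is at most $C\nu^{n/c}$ everywhere, and at least $C^{-1}\nu^{n/c}$ on $1/4\le P\le1/2$. The normalized density is therefore bounded uniformly in $\nu$. It suffices to show that the Lebesgue measure outside the tori tends to zero.

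With $\phi$ as time, (2) becomes

$$\frac{d\beta}{d\phi}=-\gamma q_P,\qquad \frac{dP}{d\phi}=\gamma q_\beta,\qquad \gamma=\nu^{n/c-1}\to0.$$

Let $\mathcal F$ be the Poincaré map of the section $\phi=0$, and let $l=\lceil1/\gamma\rceil$. By Gronwall's inequality, the exact symplectic maps $\mathcal F^l$ converge, on a smaller complex neighborhood of the annulus, to

$$(P,\beta)\mapsto(P,\ \beta-2\pi q_0'(P)).$$

This is a twist map, since $n/c>1$ gives $q_0''>0$. We now apply the KAM theorem with its measure estimate [17,18]. It states that the area of the annulus not covered by invariant curves of $\mathcal F^l$ with Diophantine rotation numbers tends to zero.

Let $\Gamma$ be such a curve. Its image $\mathcal F(\Gamma)$ encloses the same area, so it meets $\Gamma$. Both curves are minimal sets of $\mathcal F^l$, so they coincide. Hence $\Gamma$ generates a quasi-periodic invariant torus of the flow. The flow preserves area between the sections $\phi=\mathrm{const}$, so the area estimate holds on each of them. Letting $\nu\to0$ and then $\eta\to0$ proves Theorem 1. ∎

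### B. The chaotic region ($0\le L<1/2$): invariant manifolds

We return to (5) and write $s=\sigma(\tau)+y$ and $\theta=\alpha+\tau$. We use two choices of $\sigma$:

$$\sigma=-k\tanh k\tau\quad(\tau\ge0),\qquad\text{or}\qquad\sigma\equiv-k\quad(\tau\in\mathbb R).$$

Both satisfy $\sigma'=\sigma^2-3/4$ and $-k\le\sigma\le0$. System (5) becomes

$$x'+2\sigma x=F,\qquad y'-2\sigma y=G,\qquad v=V, \tag{6}$$

where

$$\begin{aligned}
F&=-2x\left[y+\frac{s(A-K_I)}{K_I}\right]-\frac{p_s}{K_I},\\
G&=y^2+\frac{(u^2-\frac14)+2xs^2+p_A-(s^2-\frac34)(K_I-1)}{K_I},\\
V&=-x(B-1)-p.
\end{aligned}$$

We extend these formulas to complex values of the variables and parameters.

**Lemma 1.** *Let $\theta$ be real and $-k\le\sigma\le0$. Suppose that*

$$|x|\le0.036,\quad|y|\le0.13,\quad|v|\le0.04,\quad|\kappa|\le1,\quad|\delta|\le\delta_*:=\frac1{500m}. \tag{7}$$

*Then $F,G,V$ are holomorphic, and*

$$|K_I-1|\le0.031,\qquad|F|\le0.03,\qquad|G|\le0.18,\qquad|V|\le0.0391.$$

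*Proof.* From (7), both $|A|$ and $|\varrho|^2$ lie in $[0.96,1.04]$, and $|s|\le1$. Also $|u-\frac12|=|v-x|/(2|A|)\le0.04$. Consequently

$$|u^2-\tfrac14|\le0.042,\qquad|s^2-\tfrac34|\le\tfrac34-\sigma^2+0.26|\sigma|+0.13^2\le0.79,\qquad|B|\le1.35,$$

$$|B-1|=\left|(s^2-\tfrac34)+(u^2-\tfrac14)+x(u^2+s^2)\right|\le0.88,$$

$$|N|\le1.36,\qquad|N_s|\le2.17,\qquad|N_A|\le2.08,\qquad|N_I|\le0.52.$$

Put $E_\pm=(1\pm u)\cos\theta-s\sin\theta$. By the Cauchy-Schwarz inequality, $|E_+|\le1.84$ and $|E_-|\le1.14$. The function $\psi=\frac14\sum_jT_j$ and its derivatives satisfy

$$\begin{aligned}
\psi&=\varrho\sqrt A\,E_+-\kappa\left(v+\tfrac12x+\tfrac12B\right), &|\psi|&\le2.65,\\
\psi_s&=-\varrho\sqrt A\sin\theta-\kappa As, &|\psi_s|&\le2.08,\\
\psi_A&=\frac{\varrho E_-}{2\sqrt A}-\frac\kappa2(1-u^2+s^2), &|\psi_A|&\le1.5,\\
\psi_I&=\frac{\kappa^2\sqrt A\,E_+}{2\varrho}+\frac{\varrho\cos\theta}{2\sqrt A}-\kappa\left(1+\frac u2\right), &|\psi_I|&\le2.77.
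\end{aligned}$$

In the same way, each $T_j$ and its first derivatives in $s,A,I$ are bounded by $10$. In particular $|c\delta T_j/4|\le0.005$. Expanding the logarithms shows that $\ln\Phi-\delta\psi$ and its first derivatives in $s,A,I$ are bounded by $0.04|\delta|$. Hence $|\Phi|\le1.006$, and

$$|\Phi-1|\le2.71|\delta|,\quad|\Phi_s|\le2.14|\delta|,\quad|\Phi_A|\le1.55|\delta|,\quad|\Phi_I|\le2.83|\delta|.$$

The product rule and $|\delta|\le0.002$ give

$$|p|\le0.0074,\quad|p_s|\le0.0176,\quad|p_A|\le0.0156,\quad|p_I|\le0.0106.$$

Both $K_I-1=xu+p_I$ and $A-K_I=x(1-u)-p_I$ are then bounded by $0.031$, so $|1/K_I|\le1.032$. Finally,

$$\begin{aligned}
|F|&\le0.072\,(0.13+0.032)+1.032\cdot0.0176<0.03,\\
|G|&\le0.0169+1.032\,(0.042+0.072+0.0156+0.79\cdot0.031)<0.18,\\
|V|&\le0.036\cdot0.88+0.0074<0.0391.
\end{aligned}$$

∎

For the parameters (3), the real points of (7) with $K=0$ belong to $\mathcal M$. Indeed, $A$, $B$, $D=N\Phi$, $R$ and all the $1-r_j^2$ are positive there.

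We use the Earle-Hamilton theorem [19] in the following form. A holomorphic map of the open unit ball of a complex Banach space into a smaller concentric ball is a strict contraction in the Carathéodory metric. It therefore has a unique fixed point, at which its derivative has spectral radius less than one. The iterates of $0$ converge to this point at a rate depending only on the ratio of the radii.

**Lemma 2.** *For $0\le\delta\le\delta_*$ and $0<\kappa\le1$, system (5) has a hyperbolic periodic orbit $\gamma_-$ near $s=-k$. Its stable manifold crosses the section $s=0$ along a closed curve $x=d(\theta)$.*

*The function $d$ is analytic in $\theta$. It extends holomorphically in $(\delta,\kappa)$ to a neighborhood of $|\delta|\le\delta_*$, $|\kappa|\le1$, and $|d|\le0.036$ on this polydisc. Moreover,*

$$d(\theta)=\sum_{n\ge1}\delta^nd_n(\theta),$$

*where $d_n$ is a trigonometric polynomial of degree at most $n$.*

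*Proof.* Take first $\sigma=-k\tanh k\tau$. The bounded solutions of (6) on $\tau\ge0$ with $y(0)=0$ are the fixed points of the map $\mathcal T:(x,y,v)\mapsto(\tilde x,\tilde y,\tilde v)$ given by

$$\tilde x(\tau)=-\int_\tau^\infty\frac{\cosh^2k\tau}{\cosh^2k\tau'}F\,d\tau',\qquad\tilde y(\tau)=\int_0^\tau\frac{\cosh^2k\tau'}{\cosh^2k\tau}G\,d\tau',\qquad\tilde v=V. \tag{8}$$

The first kernel has integral $e^{-k\tau}\cosh(k\tau)/k\le1/k$. The second has integral $(\tanh\xi+\xi\,\mathrm{sech}^2\xi)/(2k)$, with $\xi=k\tau$. The numerator is largest at the root $\xi_*<1.21$ of $\xi\tanh\xi=1$, where it equals $\xi_*$. So the second integral is less than $0.7$. Lemma 1 now gives

$$|\tilde x|\le0.035,\qquad|\tilde y|\le0.126,\qquad|\tilde v|\le0.0391.$$

We give the bounded continuous functions the weighted supremum norm whose unit ball is defined by the first three inequalities in (7). Then $\mathcal T$ is holomorphic and maps this ball into the ball of radius $0.98$. By continuity, it still maps into the ball of radius $0.99$ when $\alpha$ has a small imaginary part and $\delta,\kappa$ lie slightly outside their discs.

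The fixed point is thus a uniform limit of iterates that are holomorphic in $(\alpha,\delta,\kappa)$. It is holomorphic in these parameters, and real when they are real. We set $d(\alpha)=x(0)$, which is $2\pi$-periodic in $\alpha$.

For $\delta=0$ we have $\mathcal T(0)=0$. The coefficient of $\delta^n$ in $F$, $G$ or $V$ has degree at most $n$ in $\theta$, because each $T_j$ has degree one. By induction, the coefficient of $\delta^n$ in each iterate of $0$ has degree at most $n$ in $\alpha$. This property passes to the limit.

Next take $\sigma\equiv-k$ and $\alpha=0$ on the whole line. The kernels are now $e^{-2k|\tau-\tau'|}$, integrated over $\tau'>\tau$ for $x$ and over $\tau'<\tau$ for $y$. Their integrals equal $1/(2k)<0.7$, so the same argument gives a unique solution in the ball. By uniqueness it is $2\pi$-periodic, and we call it $\gamma_-$.

A nonzero bounded solution of its variational equation would be an eigenvector of $D\mathcal T$ with eigenvalue $1$, which is impossible. Hence no Floquet multiplier has modulus one. The system is Hamiltonian, so the product of the multipliers is $1$, and $\gamma_-$ is a saddle.

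Finally, translate the half-line solutions in $\theta$ by multiples of $2\pi$ tending to infinity. By the Arzelà-Ascoli theorem the translates have locally uniform limit points. Each limit point is a whole-line solution in the ball, and so equals $\gamma_-$. Thus the half-line solutions converge to $\gamma_-$, uniformly in $\alpha$, and the curve $x=d(\theta)$ lies on $W^s(\gamma_-)$. The flow crosses $s=0$ transversally there, since $s'=-3/4+G\neq0$. ∎

### C. Splitting of the separatrices

We now prove Theorem 2. Let $\gamma_+$ be the reflection of $\gamma_-$. Then $W^u(\gamma_+)$ crosses the section $s=0$ along the curve $x=d(-\theta)$. The two curves meet at $\theta=0$, where the vortices are collinear with the trap center. This intersection is transverse exactly when $d'(0)\ne0$.

To first order in $\delta$ we have $F=-\delta\,(N\psi)_s$, evaluated on the unperturbed separatrix. There

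$$N\psi=(\tfrac14+s^2)(\tfrac32\cos\theta-s\sin\theta)+\text{terms independent of }\theta.$$

Put $w=\mathrm{sech}^2k\tau$. Equation (8) gives $d_1(\alpha)=\int_0^\infty w\,(N\psi)_s\,d\tau$, and hence

$$d_1'(0)=-\int_0^\infty w\left[3\sigma\sin\tau+(\tfrac14+3\sigma^2)\cos\tau\right]d\tau.$$

We have $3\sigma w=\frac32w'$ and $(\frac14+3\sigma^2)w=\frac12w''+w$. Integration by parts yields

$$d_1'(0)=\int_0^\infty\frac{\cos\tau}{\cosh^2k\tau}\,d\tau=\frac{2\pi}{3\sinh(\pi/\sqrt3)}=:M>0.7. \tag{9}$$

For the remainder, Cauchy's inequality gives $|d_n|\le0.036\,\delta_*^{-n}$. Bernstein's inequality for trigonometric polynomials of degree $n$ then gives $|d_n'|\le0.036\,n\,\delta_*^{-n}$. Under hypothesis (i), the ratio $\lambda=\delta/\delta_*$ is at most $0.015$. Therefore

$$|d'(0)-M\delta|\le0.036\,\frac{\lambda^2(2-\lambda)}{(1-\lambda)^2}\le1.9\times10^4\,m^2\delta^2\le0.57\,\delta. \tag{10}$$

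By (9) and (10), $d'(0)>0$ in case (i).

For (ii), fix $c$ and $L$. Since $\delta$ increases with $\epsilon$, the condition $m\delta\le1/500$ defines an interval $(0,\epsilon_*]$. By Lemma 2, $d'(0)$ is analytic in $\epsilon$ near every point of this interval. By (i), it does not vanish for small $\epsilon$. It therefore has only finitely many zeros.

Whenever $d'(0)\neq0$, we have a transverse connection from $\gamma_+$ to $\gamma_-$. It remains to close the cycle, for which we use the exchange $a\leftrightarrow b$.

For $\delta=0$, the exchange interchanges the two equilateral orbits. For small $\delta$, it interchanges $\gamma_+$ and $\gamma_-$, by the local uniqueness of hyperbolic periodic orbits. Both orbits depend analytically on $\delta$, so this identity persists on all of $[0,\delta_*]$.

The image of our connection is thus a transverse connection from $\gamma_-$ to $\gamma_+$. By the inclination lemma [16], this cycle produces a transverse homoclinic orbit to $\gamma_-$. Theorem 2 follows. ∎

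### D. Dependence on the energy

We next prove the Corollary. For fixed $c$ and $L$, the parameter $\delta$ increases with $\epsilon$, and $h(\epsilon)\to-\infty$ as $\epsilon\to0$. So if some $\epsilon_0$ satisfies a hypothesis of Theorem 2, every energy $h\le h(\epsilon_0)$ is attained by an $\epsilon$ that also satisfies it. This proves (a).

For (b), put $\eta=\frac32\ln(1-2L)-h>0$ and $\epsilon_0=e^{-\eta/(2c)}$. As $c\to0$, we have $\delta(\epsilon_0)\to0$ and $h(\epsilon_0)\to h+\eta/2>h$. Theorem 2(i) then applies.

For (c) and (d), note that $c=0.1$ and $L=0$ give $\delta=40\epsilon^2/(1-2\epsilon^2)$.

- The value $\epsilon_0=8.5\times10^{-4}$ gives $\delta<2.9\times10^{-5}$ and $h(\epsilon_0)>-0.708$, which proves (c).
- The value $\epsilon_0=7\times10^{-3}$ gives $\delta<1.97\times10^{-3}$ and $h(\epsilon_0)>-0.497$, which proves (d). ∎

Transversality is an open condition, so each of these horseshoes persists under small changes of $c$, $h$ and $L$.

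## IV. Absence of a third integral

We first recall a standard consequence of transverse homoclinic orbits [20]. Let $\varphi$ be an analytic integral of the reduced flow on a level covered by Theorem 2(i). It is constant on $W^u(\gamma_-)$. On a section through $\gamma_-$, this manifold contains infinitely many disjoint arcs converging to the local unstable curve. On each short line transverse to that curve, $\varphi-\varphi(\gamma_-)$ has accumulating zeros, and so vanishes. Hence $\varphi$ is constant on the connected component of $\gamma_-$ in the level.

An integral $f$ on $\mathcal M$ need not be invariant under rotations, so one more step is required. Its Fourier components

$$f_n(z)=\frac1{2\pi}\int_0^{2\pi}f(e^{i\vartheta}z)\,e^{-in\vartheta}d\vartheta$$

are analytic integrals, and both $f_0$ and $|f_n|^2$ descend to the reduced system.

Consider the parameters $1/8<L<1/4$ and $0<\epsilon<\epsilon_1$, with $\epsilon_1$ small. Theorem 2(i) applies to all of them, and the corresponding pairs $(h,L)$ fill an open set. Let $\Delta(\epsilon,L)$ be the increase of the angle $\chi$ of Section II C over one period of $\gamma_-$. By (1),

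$$\frac d{dt}(z_1-z_2+z_3)=i\sum_j\frac{z_j}{1-r_j^2},\qquad\text{so}\qquad\dot\chi=\frac3{1-2L}+O(\epsilon).$$

The period of $\gamma_-$ is $O(\epsilon^2)$. Thus $\Delta$ is analytic and positive, and it tends to zero with $\epsilon$. It is therefore nonconstant, and $\Delta/2\pi$ is irrational on a dense set of parameters.

Conservation of $f_n$ over one period gives $(e^{in\Delta}-1)f_n=0$ along $\gamma_-$. For $n\ne0$ it follows that $f_n=0$ on these orbits, first for a dense set of parameters and then for all of them by continuity.

Near a point of one such orbit, $(H,L,A,s,\theta,\chi)$ are analytic coordinates on $\mathcal M$. Choose a small coordinate box in which every slice of constant $(H,L)$ meets the corresponding orbit $\gamma_-$. The slices are connected, so $f_0$ and $|f_n|^2$ are constant on each of them.

Consequently $f_n=0$ in the box for $n\neq0$, and $f=f_0$ depends there only on $H$ and $L$. The analytic form $df\wedge dH\wedge dL$ vanishes in the box, and hence on the connected space $\mathcal M$. This proves Theorem 3. ∎

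## V. Conclusions

We have proved that the trapped tripole has horseshoes and is analytically non-integrable for every interaction strength. For $c=0.1$ and the reference energy $h=-0.7475$ of [12], all three stages of the observed transition are now established. The regular fraction tends to one as $L\to-1/2$, a horseshoe exists at $L=0$, and the regular fraction tends to one again as $L\to1$. For every $c<1$, the same sequence occurs at all sufficiently low energies. The level $L=0$ is chaotic at all but finitely many energies in the range studied in [12,13].

These results have limits. We do not prove that the chaotic orbits have positive measure, and we do not locate the bifurcations reported in [12]. At $c=0.1$ and $h=-0.7475$, our horseshoe consists of clusters of size about $6\times10^{-4}$, far smaller than the configurations displayed there. The results concern the particle model (1), which does not resolve the vortex cores.

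Natural next questions are whether every energy level carries chaos for some $L$, and whether these horseshoes have counterparts in the Gross-Pitaevskii equation.
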